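# Spin diffusion in a spin-orbit coupled Fermi gas at arbitrary scattering strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze steady-state spin diffusion in a three-dimensional Fermi gas with Raman-induced spin-orbit coupling (SOC) and a Zeeman field. The kinetic spin Bloch equations are treated without angular truncation, for any bounded rotation-invariant elastic scattering kernel, including optical speckle. We find all modes whose decay length is large compared with the mean free path $l_\tau$, with exact leading constants, and we derive the polarization profile next to a spin reservoir. The weak scattering regime, left open analytically by Yu and Wu, splits into three parts, each of which supports diffusion over many mean free paths. In the SOC-dominated moderate scattering regime, the transverse diffusion length is $l_\Omega(2l_\tau/\pi l_\alpha)^{1/2}$, where $l_\Omega$ and $l_\alpha$ are the Zeeman and SOC oscillation lengths. This replaces the earlier law $l_\tau l_\Omega/l_\alpha$ and cannot be obtained from any finite Legendre truncation. We also determine the longest decay length, up to constant factors, for all values of the parameters.

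## I. Introduction

Raman beams subject ultracold fermions to the effective field [1,2]

$$
\boldsymbol\Omega(\mathbf k)=(\Omega,\,0,\,\alpha k_x). \tag{1}
$$

Yu and Wu [3] studied how far a spin polarization injected from a reservoir penetrates such a gas in the presence of disorder. They considered diffusion along $\hat{\mathbf x}$ and $\hat{\mathbf y}$, with the polarization transverse (T, along $\hat{\mathbf z}$) or longitudinal (L, along $\hat{\mathbf x}$). Keeping the two lowest angular harmonics in the kinetic spin Bloch equations (KSBEs), they identified five regimes and tabulated diffusion lengths in four of them. This truncation presupposes strong scattering. The formulas for moderate scattering were extrapolations, and weak scattering was treated only numerically.

Untruncated kinetic theories exist for related problems. At $\Omega=0$ the SOC can be gauged away, and a persistent spin helix appears [4,5]. This case has been solved across the diffusive-ballistic crossover [6,7]. Ilić, Tokatly and Bergeret [8] reduced spin injection with linear SOC and isotropic scattering to a finite matrix problem, and solved the Rashba and pure-gauge cases. Recent work on homogeneous spin relaxation covers general momentum-dependent couplings for short-range disorder [9,10]. To our knowledge, the diffusion lengths for the field (1) have not been determined beyond strong scattering.

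In this work we determine them for a general kernel, and prove that the resulting list of long modes is complete. This supplies the weak scattering regime and corrects the tables of Ref. [3] in three of the other four regimes. When the SOC is strong, spin is lost mainly through the few atoms with $k_x\approx0$, which a low-order angular expansion cannot resolve.

The model is set up in Sec. II. Section III states the results, and Sec. IV discusses their dependence on the parameters. We conclude in Sec. V. All proofs are in the Appendix.

## II. Model and KSBEs

We use the model of Ref. [3], with $\hbar=1$. The atoms have mass $m$ and do not interact, and the spin splitting is small compared with the Fermi energy. Elastic scattering does not mix energy shells, so we fix $k$. At finite temperature the polarization is a weighted integral over shells.

Let $\tau$ be the momentum relaxation time. The three characteristic lengths are

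$$
l_\tau=\frac{k\tau}{m},\qquad l_\Omega=\frac{k}{\sqrt3\,m\Omega},\qquad l_\alpha=\frac1{m|\alpha|}.
$$

They enter through the two positive parameters

$$
a=\frac{l_\tau}{l_\alpha},\qquad b=\Omega\tau=\frac{l_\tau}{\sqrt3\,l_\Omega}.
$$

The sign of $\alpha$ is removed by a spin rotation. Put $\mathbf n=\mathbf k/k$, $\mu=n_x$ and $\nu=n_\zeta$, where $\zeta=x$ or $y$ is the diffusion direction. With $\zeta$ in units of $l_\tau$, the spin vector $\mathbf S=\mathrm{Tr}(\rho\boldsymbol\sigma)$ obeys

$$
\nu\,\partial_\zeta\mathbf S+\mathcal L\mathbf S-\mathbf B\times\mathbf S=0,\qquad \mathbf B=(b,0,a\mu). \tag{2}
$$

The collision operator is

$$
\mathcal Lf(\mathbf n)=\Lambda f(\mathbf n)-\langle w(\mathbf n\cdot\mathbf n')f(\mathbf n')\rangle_{\mathbf n'},\qquad \Lambda=\langle w\rangle ,
$$

where $\langle\cdot\rangle$ is the average over the sphere and $w\ge0$ is bounded. Here $\Lambda=\tau/\tau_{\rm tot}$, with $1/\tau_{\rm tot}$ the total scattering rate, and we write $l_{\rm tot}=l_\tau/\Lambda$.

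On spherical harmonics of degree $l\ge1$, $\mathcal L$ has the eigenvalue $g_l=\langle w(1-P_l)\rangle>0$. We have $g_1=1$ by the choice of $\tau$, and $g_l\to\Lambda$. Hence $g=\inf_{l\geq1} g_l>0$. Isotropic scattering has $w=1$. Speckle of correlation radius $\sigma_R$ has $w\propto\exp(\sigma_R^2k^2\,\mathbf n\cdot\mathbf n'/2)$.

A *mode* is a solution $e^{-\lambda\zeta}\psi(\mathbf n)$ with $\mathrm{Re}\,\lambda>0$ and square-integrable $\psi$. Its length is $L=l_\tau/\mathrm{Re}\,\lambda$, and its polarization is the direction of $\langle\psi\rangle$.

The *injection problem* asks for the bounded solution on $\zeta>0$ with $\mathbf S(0,\mathbf n)=\mathbf e$ for $\nu>0$. This is the boundary condition of Ref. [3] for a long sample. The profile is $P(\zeta)=\mathbf e\cdot\langle\mathbf S\rangle$, with $\mathbf e=\hat{\mathbf z}$ (T) or $\hat{\mathbf x}$ (L).

Throughout, the shape $w$ is fixed, and asymptotic statements hold along every sequence of parameters $(a,b)$ obeying the stated conditions. The symbols $\ll$ and $\simeq$ mean that a ratio tends to 0 and 1. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants. A mode is *long* if $L\gg l_\tau$.

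## III. Analytical results

The results involve one function of the kernel,

$$
X(a)=\langle(\mathcal L+ia\mu)^{-1}1\rangle\simeq
\begin{cases}3/a^2,&a\ll1,\\ \pi/(2a),&a\gg1.\end{cases} \tag{3}
$$

It is real and positive. For isotropic scattering, $X=\arctan a/(a-\arctan a)$.

**Theorem 1 (long modes).** Statements (Z), (S), (D) and (N) hold for both diffusion directions.

**(Z)** If $b\gg\min(a,a^2)$, there is a nonoscillating mode, asymptotically polarized along $\hat{\mathbf x}$, with
$$
L_Z\simeq l_\alpha\sqrt{1+b^2}. \tag{4}
$$

**(S)** If $b\ll\min(a,a^2)$, there is a nonoscillating mode, asymptotically polarized along $\hat{\mathbf z}$, with
$$
L_S\simeq l_\tau\,\frac{(1+b^2/\Lambda^2)^{1/4}}{b\sqrt{3X(a)}}. \tag{5}
$$

**(H)** If $\zeta=x$ and $b\ll\min(a^{1/2},a^2)$, there is a conjugate pair of helix modes. Their polarizations tend to $(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$, and $\mathrm{Im}\,\lambda=\pm a+o(\mathrm{Re}\,\lambda)$. Their length is
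$$
L_H\simeq l_\tau\,\frac{\sqrt2}{b\sqrt{3X(a)}}. \tag{6}
$$

**(D)** If $a,b\ll1$, there are exactly three long modes, counted with multiplicity. Up to errors $o(a+\sqrt b)$, their exponents are the roots with positive real part of
$$
\lambda^2(\lambda^2+a^2)^2+9b^2(\lambda^2-a^2)=0\qquad(\zeta=x), \tag{7}
$$
$$
(\lambda^2-a^2)(\lambda^4-a^2\lambda^2+9b^2)=0\qquad(\zeta=y). \tag{8}
$$

**(N)** If $a+b\gtrsim1$, every long mode is one of those in (Z), (S) and (H).

Equations (4) and (7) agree with Ref. [3], and the theorem establishes their range of validity.

Let $L_{\max}$ be the larger of $l_\tau$ and the supremum of the mode lengths. Along $\hat{\mathbf y}$ the longitudinal and transverse sectors decouple, so each has its own $L_{\max}$.

**Corollary.** Define
$$
\ell_\parallel=1+\frac{1+b}{a},\qquad
\ell_\perp=\Big[1+\frac{1+a}{b}+\frac{a^2}{(1+a)b^2}\Big]^{1/2}.
$$
For all $a,b>0$, with constants depending only on $w$,
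$$
L^{y,L}_{\max}\asymp l_\tau\ell_\parallel,\qquad
L^{y,T}_{\max}\asymp l_\tau\ell_\perp,\qquad
L^{x}_{\max}\asymp l_\tau(\ell_\parallel+\ell_\perp). \tag{9}
$$

A list of modes does not say which ones the reservoir excites. The next theorem does.

**Theorem 2 (profiles).** The injection problem has a unique solution. Up to an error that tends to zero uniformly in $\zeta$, and in physical units:

- $P=e^{-\zeta/L_Z}$ in case (Z), configuration L.
- $P=e^{-\zeta/L_S}$ in case (S), configuration T.
- $P=e^{-x/L_H}\cos(x/l_\alpha)$ in case (H), configuration L.
- In each regime of Tables I and II, $P$ is the profile listed there.

### A. Spin diffusion along the $\hat{\mathbf x}$-direction

Regimes II–V are those of Ref. [3]. We divide its weak scattering Regime I into Ia, Ib and Ic. In the tables, "exp" means $e^{-\zeta/L}$, "helix" means $e^{-x/L}\cos(x/l_\alpha)$, and "Hanle" means $e^{-\zeta/L}\cos(\zeta/L)$. Two further profiles describe dephasing before the first collision:

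$$
P_\Omega(\zeta)=\frac12\int_0^1\cos\frac{\zeta}{\sqrt3\,l_\Omega\nu}\,d\nu,\qquad
P_h(x)=\frac12\int_0^1\cos\Big(\frac{x}{l_\alpha}+\frac{l_\alpha x}{6l_\Omega^2\mu^2}\Big)d\mu .
$$

**Table I.** Profiles and lengths $L$ along $\hat{\mathbf x}$.

| Regime | Condition | $\hat{\mathbf x}$-T | $\hat{\mathbf x}$-L |
|---|---|---|---|
| Ia | $1\ll a\ll b$ | $P_\Omega$ | exp; $l_\tau l_\alpha/(\sqrt3 l_\Omega)$ |
| Ib | $1\ll a^{1/2}\ll b\ll a$ | exp; $[2l_\tau l_{\rm tot}l_\Omega/(\sqrt3\pi l_\alpha)]^{1/2}$ | $P_h$ |
| Ic | $1\ll b\ll a^{1/2}$ | exp; $[2l_\tau l_{\rm tot}l_\Omega/(\sqrt3\pi l_\alpha)]^{1/2}$ | helix; $2l_\Omega[l_\tau/(\pi l_\alpha)]^{1/2}$ |
| II | $a\ll1\ll b$ | $P_\Omega$ | exp; $l_\tau l_\alpha/(\sqrt3 l_\Omega)$ |
| III | $b\ll1\ll a$ | exp; $l_\Omega[2l_\tau/(\pi l_\alpha)]^{1/2}$ | helix; $2l_\Omega[l_\tau/(\pi l_\alpha)]^{1/2}$ |
| IV | $b\ll a^2\ll1$ | exp; $l_\tau l_\Omega/(\sqrt3 l_\alpha)$ | helix; $\sqrt2\,l_\tau l_\Omega/(\sqrt3 l_\alpha)$ |
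| V | $a^2\ll b\ll1$ | Hanle; $(2l_\tau l_\Omega/\sqrt3)^{1/2}$ | exp; $l_\alpha$ |

Regime V and the longitudinal entry of Regime II confirm Ref. [3]. In the transverse configuration of Regime II, almost all polarization is lost on the scale $l_\Omega$, well before one mean free path.

The lengths that Ref. [3] assigns to Regime III hold in Regime IV instead. There they replace the tabulated values $l_\alpha$ and $(2l_\tau l_\Omega/\sqrt3)^{1/2}$. In Regime III itself, the earlier lengths are too large by the unbounded factor $(\pi a/6)^{1/2}$.

The reason is visible in $X$. The Legendre recurrence gives

$$
\frac1{X(a)}=\cfrac{c_1a^2}{g_1+\cfrac{c_2a^2}{g_2+\cdots}},\qquad c_l=\frac{l^2}{4l^2-1}.
$$

Stopping at $l=1$ gives $X=3/a^2$ for all $a$, and Eqs. (5) and (6) then return the earlier Regime III formulas. Any finite truncation is a rational function of $a^2$, so none has the true asymptote $\pi/(2a)$.

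### B. Spin diffusion along the $\hat{\mathbf y}$-direction

**Table II.** Profiles and lengths $L$ along $\hat{\mathbf y}$.

| Regime | $\hat{\mathbf y}$-T | $\hat{\mathbf y}$-L |
|---|---|---|
| Ia, II | as $\hat{\mathbf x}$-T | exp; $l_\tau l_\alpha/(\sqrt3 l_\Omega)$ |
| Ib, Ic, III | as $\hat{\mathbf x}$-T | $\tfrac12e^{-y/l_\alpha}$ |
| IV, V | as $\hat{\mathbf x}$-T | exp; $l_\alpha$ |

To leading order, transverse diffusion is the same along both axes in every regime. The anisotropy in the tables of Ref. [3] is therefore absent. That calculation averages over the azimuth about $\hat{\mathbf x}$, although the streaming term $k_y\partial_y$ depends on this angle. It leads to $4b^2$ in place of $9b^2$ in Eq. (8).

The insensitivity of the $\hat{\mathbf y}$-L length to scattering, found in Ref. [3], is confirmed. For $a\gg1$ it comes from collisionless dephasing rather than from a long mode, and the amplitude is halved.

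## IV. Parameter dependence

For $a\gg1$, Eqs. (5) and (6) take the form $L=\sqrt{D\tau_s}$, with $D=k^2\tau/(3m^2)$ and

$$
\frac1{\tau_S}=\frac{\pi\Omega^2}{2|\alpha|k\sqrt{1+\Omega^2\tau_{\rm tot}^2}},\qquad
\frac1{\tau_H}=\frac{\pi\Omega^2}{4|\alpha|k}. \tag{10}
$$

The Zeeman field flips mainly those atoms for which $\alpha k_x$ nearly vanishes, while the other atoms carry the spin current. These rates have familiar spectroscopic counterparts. The function $X$ is the central value of a collision-narrowed Doppler profile [11,12], and the square root is the saturation factor of an inhomogeneously broadened line.

### A. Scattering strength dependence

For $l_\alpha\ll l_\Omega$, increasing $l_\tau$ takes the gas through Regimes V, IV, III, Ic and Ib. The transverse length grows successively as $l_\tau^{1/2}$, $l_\tau$, $l_\tau^{1/2}$ and, in Regime I, $l_\tau$. The helix length grows as $l_\tau$ in Regime IV and as $l_\tau^{1/2}$ in Regimes III and Ic. Beyond $l_\tau\sim l_\Omega^2/l_\alpha$, the helix dephases without collisions.

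### B. Zeeman field dependence

The helix rate in Eq. (10) does not saturate, owing to the sum rule (A8). Wherever both modes exist,

$$
L_H/L_S\simeq\sqrt2\,(1+\Omega^2\tau_{\rm tot}^2)^{-1/4}.
$$

The helix is thus the longer mode for $\Omega\tau_{\rm tot}<\sqrt3$, and the shorter one above this value.

### C. SOC strength dependence

The transverse length is independent of $\alpha$ in Regime V. It grows as $|\alpha|$ in Regime IV, and as $|\alpha|^{1/2}$ in Regimes III, Ib and Ic. The enhancement of spin diffusion by the SOC reported in Ref. [3] therefore extends to weak scattering, but with the exponent $1/2$.

## V. Conclusion and discussion

We have classified all long modes of the KSBEs for the field (1) and obtained the injection profiles in the four configurations. The new lengths are Eqs. (5) and (6), and Eq. (9) covers the whole parameter plane.

The sharp constants are asymptotic, and the approach to them depends on the kernel. For strongly forward-peaked speckle, $\Lambda$ is large, and Eqs. (5) and (6) should be used with the full function $X(a)$. For $a\asymp b\gtrsim1$ we prove that no long mode exists, but we give no closed formula for the remaining lengths. Interactions and localization lie outside the model, and we have made no numerical comparison.

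## Appendix: Analytical analysis

The reduction to slow modes follows the standard spectral approach to kinetic equations [13]. What is needed here are estimates that remain uniform when $a$ and $b$ are large. We pass freely to subsequences, so each parameter or ratio of parameters may be assumed to converge in $[0,\infty]$.

### 1. Reduction to a $3\times3$ matrix

We use the inner product $(f,f')=\langle f^\dagger f'\rangle$, its norm $\|f\|$, and $\|f\|_1=\langle|f|\rangle$. Let $\Pi f=\langle f\rangle$ and $A=\mathcal L+\Pi$. Then $A\ge g$, and $A$ acts as the identity on harmonics of degrees 0 and 1.

With the spin-1 matrices $\mathbf J$, we have $-\mathbf B\times=i\mathbf B\cdot\mathbf J$. Let $\mathbf e_j$, $j=0,\pm1$, be the unit eigenvectors of $J_z$. For $|\mathrm{Re}\,\lambda|<g$, define

$$
R(\lambda)=(A+i\mathbf B\cdot\mathbf J-\lambda\nu)^{-1},\qquad
F(\lambda)\mathbf p=\mathbf p-\langle R(\lambda)\mathbf p\rangle\quad(\mathbf p\in\mathbb C^3).
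$$

The precession term is anti-Hermitian, so $\|R(\lambda)\|\le(g-|\mathrm{Re}\,\lambda|)^{-1}$ for all $a,b$. The mode equation is equivalent to

$$
F(\lambda)\mathbf p=0,\qquad \psi=R(\lambda)\mathbf p,\qquad \mathbf p=\langle\psi\rangle . \tag{A1}
$$

Let $U=\mathrm{diag}(1,-1,-1)$ in the Cartesian basis. The reflection $\mu\to-\mu$ gives $UF(\lambda)U=F(-\lambda)$ along $\hat{\mathbf x}$, and $UF(\lambda)U=F(\lambda)$ along $\hat{\mathbf y}$. The latter identity decouples the two sectors. Along $\hat{\mathbf y}$, the reflection $n_y\to-n_y$ shows that $F$ is even. Since Eq. (2) is real, the zeros of $\det F$ are symmetric under both $\lambda\to-\lambda$ and $\lambda\to\bar\lambda$.

Fix a real $q$, and put $K=i(\mathbf B\cdot\mathbf J-q\nu)$ and $R=R(iq)=(A+K)^{-1}$. Uniformly in $a,b,q$,

$$
F(iq+z)=F_0-zF_1-z^2F_2+O(|z|^3),
$$

where $F_1=\Pi R\nu R\Pi$ and $F_2=\Pi R\nu R\nu R\Pi$. Define $d(\mathbf p)^2=\mathrm{Re}\,\mathbf p^\dagger F_0\mathbf p$, and let $\Theta(\mathbf n)=K^\dagger K/(1+K^\dagger K)$.

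**Lemma 1.** For constant vectors $\mathbf p$, and also with $R^\dagger$ in place of $R$,

$$
\|R\mathbf p-\mathbf p\|+\|R\nu\mathbf p-\nu\mathbf p\|+\langle\mathbf p^\dagger\Theta\mathbf p\rangle^{1/2}\lesssim d(\mathbf p). \tag{A2}
$$

Consequently $|F_1\mathbf p|+|F_1^\dagger\mathbf p|\lesssim d(\mathbf p)$. For bounded $\mathbf p,\mathbf p'$,

$$
\mathbf p'^\dagger F_2\mathbf p=\tfrac13\mathbf p'^\dagger\mathbf p+O\big(d(\mathbf p)+d(\mathbf p')\big).
$$

*Proof.* Let $\psi=R\mathbf p$. Then $\mathrm{Re}(\mathbf p,\psi)=(\psi,A\psi)$, so

$$
g\|\psi-\mathbf p\|^2\le(\psi-\mathbf p,A(\psi-\mathbf p))=|\mathbf p|^2-\mathrm{Re}(\mathbf p,\psi)=d(\mathbf p)^2 .
$$

Since $K$ commutes with $\nu$ and $[A,\nu]\mathbf p=0$,

$$
R\nu\mathbf p=\nu\psi-R[A,\nu](\psi-\mathbf p).
$$

This bounds the second term in (A2). For the third, use $K\psi=A(\mathbf p-\psi)$ and $\|\Theta^{1/2}\mathbf p\|\le\|\mathbf p-\psi\|+\|K\psi\|$.

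Replacing $K$ by $-K$ gives the adjoint statements, with the same $d$. The estimates for $F_1$ and $F_2$ follow from $\langle\nu\rangle=0$ and $\langle\nu^2\rangle=1/3$. ∎

Let $\mathbf e$ be a unit vector and $Q=1-\mathbf e\mathbf e^\dagger$. Suppose that, for some $0<\Delta\lesssim1$,

$$
|QF_0\mathbf p|\ge\Delta|\mathbf p|\quad(\mathbf p\perp\mathbf e),\qquad
|QF_0\mathbf e|+|QF_0^\dagger\mathbf e|\ll\Delta . \tag{A3}
$$

Then there are unique vectors $\mathbf v,\mathbf v'=\mathbf e+o(1)$ and a unique number $\gamma$ such that

$$
F_0\mathbf v=\gamma\mathbf e,\qquad F_0^\dagger\mathbf v'=\bar\gamma\mathbf e,\qquad \mathbf e^\dagger\mathbf v=\mathbf e^\dagger\mathbf v'=1 .
$$

Put $c=\mathbf v'^\dagger F_1\mathbf v=(R^\dagger\mathbf v',\nu R\mathbf v)$.

**Lemma 2.** Assume (A3), $0<|\gamma|\ll\Delta$ and $|c|\ll|\gamma|^{1/2}$. For a small fixed $\eta>0$, $\det F(iq+z)$ has exactly two zeros in $|z|\le\eta\sqrt\Delta$. They satisfy $z\simeq\pm\sqrt{3\gamma}$, and their null vectors tend to $\mathbf e$.

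*Proof.* Write $F$ in blocks, using $(\mathbf v,\mathbf e^\perp)$ on the right and $(\mathbf v',\mathbf e^\perp)$ on the left. At $z=0$ it is block diagonal. Also $d(\mathbf v)^2=d(\mathbf v')^2=\mathrm{Re}\,\gamma$.

By Lemma 1, the corner entry is $\gamma-cz-z^2(\tfrac13+o(1))+O(|z|^3)$. The off-diagonal blocks are $O(|z||\gamma|^{1/2}+|z|^2)$.

For $\mathbf p\perp\mathbf e$ we have $d(\mathbf p)\le|QF_0\mathbf p|/\sqrt\Delta$. Hence in the disc,

$$
|QF\mathbf p|\ge(1-O(\eta))\,|QF_0\mathbf p|\ge\tfrac12\Delta|\mathbf p| .
$$

The lower block is thus invertible, and its Schur complement is

$$
\gamma-\frac{z^2}3+o(|\gamma|+|z|^2)+O\Big(|z|^3+\frac{|z|^4}{\Delta}\Big).
$$

Apply Rouché's theorem on the boundary of the disc and on small circles around $\pm\sqrt{3\gamma}$. At the zeros, the null vectors are $\mathbf v+O(|\gamma|/\Delta)$. ∎

In every application below, $\gamma$ is asymptotic to a positive number. For $q=0$, conjugation symmetry then makes the two zeros real.

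### 2. Strong scattering and the Zeeman-aligned mode

**Proof of (D).** Put $\delta=a+\sqrt b$. Expanding $R(\lambda)$ around $A^{-1}$ gives

$$
F(\lambda)=ibJ_x-\langle(\lambda\nu-ia\mu J_z)^2\rangle+O\big((\delta+|\lambda|)^3\big). \tag{A4}
$$

The average equals $(\lambda-iaJ_z)^2/3$ along $\hat{\mathbf x}$, and $(\lambda^2-a^2J_z^2)/3$ along $\hat{\mathbf y}$. The determinants of the leading matrices are proportional to the polynomials in (7) and (8).

Rescale $\lambda$ by $\delta$ and $F$ by $\delta^2$. Hurwitz's theorem gives six zeros within $o(\delta)$ of the polynomial roots. For $\delta\ll|\lambda|\ll1$, $F\simeq-\lambda^2/3$ is invertible. Section 4 below excludes long modes with $|\lambda|\gtrsim1$.

The limiting rescaled polynomial has roots on the imaginary axis only if $a^2\ll b$ or $b\ll a^2$. These roots are double, and (Z), (S) and (H) split each of them into one decaying and one growing solution. By the symmetry $\lambda\to-\lambda$, exactly three zeros describe decaying modes. ∎

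**Proof of (Z).** Take $q=0$ and $\mathbf e=\hat{\mathbf x}$. The symmetries give $\mathbf v=\mathbf v'=\mathbf e$ and $c=0$.

If $b\ll1$, then $a^2\ll b$, and (A4) gives $F_0=ibJ_x+o(b)$. If $b\gtrsim1$, then $\hat{\mathbf B}=\mathbf B/|\mathbf B|\to\hat{\mathbf x}$, and (A2) gives $d(\mathbf p)\gtrsim|\mathbf p|$ for $\mathbf p\perp\mathbf e$. So (A3) holds with $\Delta\asymp\min(1,b)$.

Let $\epsilon^2=a^2/(1+b^2)$, which satisfies $\epsilon^2\ll\Delta$. Direct substitution shows that

$$
(A+K)\Big[\hat{\mathbf x}+\frac{a\mu(\hat{\mathbf y}+b\hat{\mathbf z})}{1+b^2}\Big]=(1+\epsilon^2\mu^2)\,\hat{\mathbf x}.
$$

Apply $R$ and average. Using (A2), we obtain

$$
\gamma=\epsilon^2(R^\dagger\hat{\mathbf x},\mu^2\hat{\mathbf x})=\tfrac13\epsilon^2\,[1+O(\epsilon)].
$$

Lemma 2 now gives Eq. (4). ∎

### 3. The SOC-aligned mode and the helix

**The function $X$.** Put $M_s=\mathcal L+is\mu$, $r_s=(A+is\mu)^{-1}$ and $f(s)=1-\langle r_s1\rangle$. Reflection and conjugation show that $f$ is real and even.

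The scalar versions of (A2) and (A4) give $f\asymp s^2$ for bounded $s$, and $f\simeq s^2/3$ as $s\to0$. Moreover, $1-f\ge g\|r_s1\|^2>0$. Since

$$
M_s^{-1}=r_s+r_s\Pi r_s/f(s),
$$

we find $X=(1-f)/f$. For bounded $s$, this gives $X(s)\asymp s^{-2}$ and $\|M_s^{-1}\|\lesssim s^{-2}$.

The operator $\mathcal W=\Lambda-A$ has a bounded kernel, so $\|\mathcal Wh\|\lesssim\|h\|_1$. With $\varrho=(\Lambda+ia\mu)^{-1}$,

$$
r_a=\varrho+\varrho\mathcal W\varrho+\varrho\mathcal Wr_a\mathcal W\varrho .
$$

For large $a$ this yields $1-f=a^{-1}\arctan(a/\Lambda)+O(a^{-2}\ln^2a)$, which completes the proof of Eq. (3).

**Proof of (S) and (H).** Take $\mathbf e=\mathbf e_j$ and $q=ja$, with $j=0$ for (S) and $j=1$ for (H). The second helix follows by conjugation. In both cases

$$
K=i\,[(J_z-j)a\mu+bJ_x].
$$

*Case 1: $a$ bounded, so that $b\ll a^2$.* At $b=0$, the operator $\mathcal L+K$ is diagonal with entries $M_{(j'-j)a}$, and $F_0$ is diagonal with entries $f((j'-j)a)$. The perturbation is $O(b)$. Hence (A3) holds with $\Delta\asymp a^2$.

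The restriction $M_\perp=Q(\mathcal L+K)Q$ has an inverse of norm $O(a^{-2})$. This inverse differs from its value at $b=0$ by $O(b/a^4)$.

The function $\psi=R\mathbf v$ solves $(\mathcal L+K)\psi=\gamma\mathbf e$. Write $\psi=\phi\,\mathbf e+\psi_\perp$, where $\langle\phi\rangle=1-\gamma$. Eliminating $\psi_\perp$ gives

$$
\psi_\perp=-ibM_\perp^{-1}J_x\mathbf e\,\phi,\qquad
(\mathcal L+V)\phi=\gamma,\qquad
V=b^2\,\mathbf e^\dagger J_xM_\perp^{-1}J_x\mathbf e .
$$

Since $\|V\|\lesssim b^2/a^2$, the gap of $\mathcal L$ gives $\phi=1+O(b^2/a^2)$. Averaging the equation for $\phi$, and noting that $J_x$ changes $j$ by $\pm1$, we get

$$
\gamma=\langle V\phi\rangle=b^2|J_x\mathbf e|^2X(a)\,[1+O(b/a^2)]. \tag{A5}
$$

Here $|J_x\mathbf e|^2$ equals 1 for $j=0$ and $1/2$ for $j=1$. In particular, $|\gamma|\asymp b^2/a^2\ll\Delta$.

We have $\|\psi_\perp\|=O(b/a^2)$, and the nonconstant part of $\psi_\perp$ is $O(|\gamma|^{1/2})$ by (A2). The same estimates hold for $R^\dagger\mathbf v'$. Because $\langle\nu\rangle=0$,

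$$
|c|\lesssim|\gamma|+(b/a^2)\,|\gamma|^{1/2}\ll|\gamma|^{1/2}.
$$

Lemma 2 gives Eqs. (5) and (6).

*Case 2: $a\to\infty$.* Here $b\ll a$. At each $\mu\ne0$, two eigenvalues of $K$ diverge, and their spectral projection tends to $Q$. By (A2), the first condition in (A3) holds with $\Delta\asymp1$.

Define the pointwise deviations

$$
\mathbf h=\Lambda(\Lambda+K)^{-1}\mathbf e-\mathbf e,\qquad
\mathbf h'=\Lambda(\Lambda-K)^{-1}\mathbf e-\mathbf e .
$$

Diagonalizing $K$ shows that $|\mathbf h|^2=|\mathbf h'|^2=-\mathrm{Re}\,\mathbf e^\dagger\mathbf h$. We now evaluate $\mathbf e^\dagger\mathbf h$ as a function of $t=a\mu$.

For $j=0$, we have $-\mathbf e^\dagger\mathbf h=b^2/(\Lambda^2+b^2+t^2)$. Therefore

$$
-\Lambda\langle\mathbf e^\dagger\mathbf h\rangle\simeq\frac{\pi b^2}{2a\sqrt{1+b^2/\Lambda^2}}. \tag{A6}
$$

For $j=1$, inverting the tridiagonal matrix $\Lambda+K$ gives

$$
-\mathbf e^\dagger\mathbf h=\frac{\sigma}{\Lambda+\sigma},\qquad
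\sigma(t)=\cfrac{b^2/2}{\Lambda-it+\cfrac{b^2/2}{\Lambda-2it}} .
$$

For $\mathrm{Im}\,t\ge0$ all denominators have positive real part, so this function is analytic there. For $|t|\gg1+b^2$ in that half-plane,

$$
\frac{\sigma}{\Lambda+\sigma}=\frac{ib^2}{2\Lambda t}\Big[1+O\Big(\frac{1+b^2}{|t|}\Big)\Big]. \tag{A7}
$$

Deform the segment $[-a,a]$ to the upper semicircle. Since $1+b^2\ll a$, we obtain the sum rule

$$
-\Lambda\langle\mathbf e^\dagger\mathbf h\rangle=\frac{\Lambda}{2a}\int_{-a}^{a}\frac{\sigma\,dt}{\Lambda+\sigma}\simeq\frac{\pi b^2}{4a}. \tag{A8}
$$

In both cases, $\Lambda\|\mathbf h\|^2$ is asymptotic to the right-hand side, which tends to zero.

Next we show that $\mathbf h$ is concentrated near $\mu=0$. The fraction of $\|\mathbf h\|^2$ coming from $|t|>T$ is $O((1+b)/T)$ for $j=0$. For $j=1$ it is $O((1+b^2)/T)$, because the leading term of (A7) is imaginary for real $t$. Choose $T\ll a$ so that this fraction tends to zero. The Cauchy–Schwarz inequality then gives

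$$
\|\mathbf h\|_1\le(T/a)^{1/2}\|\mathbf h\|+o(\|\mathbf h\|)\ll\|\mathbf h\| .
$$

Finally, $\mathcal W\mathbf e=(\Lambda-1)\mathbf e$ implies the exact identities

$$
R\mathbf e=\mathbf e+\mathbf h+R\mathcal W\mathbf h,\qquad
R^\dagger\mathbf e=\mathbf e+\mathbf h'+R^\dagger\mathcal W\mathbf h' .
$$

Thus $F_0\mathbf e$, $F_0^\dagger\mathbf e$, $\mathbf v-\mathbf e$ and $\mathbf v'-\mathbf e$ are all $O(\|\mathbf h\|_1)$. This completes (A3) and gives

$$
\gamma=-\langle\mathbf e^\dagger\mathbf h\rangle-(R^\dagger\mathbf e,\mathcal W\mathbf h)+O(\|\mathbf h\|_1^2)
=-\Lambda\langle\mathbf e^\dagger\mathbf h\rangle+o(\|\mathbf h\|^2),
$$

$$
c=(\mathbf e+\mathbf h',\nu(\mathbf e+\mathbf h))+O(\|\mathbf h\|_1)=o(\|\mathbf h\|).
$$

Lemma 2, with (A6), (A8) and Eq. (3), gives Eqs. (5) and (6). ∎

### 4. Absence of other long modes

Let $F(\lambda)\mathbf p=0$, with $|\mathbf p|=1$, $\lambda=\kappa+iq$ and $\kappa\to0$. Then $F(iq)\mathbf p=O(\kappa)$. By (A2), along a subsequence,

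$$
\mathbf p^\dagger\Theta(\mathbf n)\mathbf p\to0\quad\text{for almost every }\mathbf n. \tag{A9}
$$

*Suppose that $q\to0$ and $a+b\gtrsim1$.* Then $F(0)\mathbf p\to0$ as well, so (A9) also holds with $q=0$. This says that $\hat{\mathbf B}(\mu)\times\mathbf p\to0$ for almost every $\mu$. The limiting direction of $\mathbf B$ is independent of $\mu$, up to sign, only if $a\ll b$ or $b\ll a$. These are cases (Z) and (S), with $\Delta\asymp1$. So $\lambda$ lies in the disc of Lemma 2 and is the zero already found.

*Suppose that $|q|\gtrsim1$.* The eigenvalues of $K$ are $i(j|\mathbf B|-q\nu)$, and (A9) requires one of them to tend to zero. Hence $|\mathbf B|-|q\nu|\to0$ almost everywhere. This is impossible if $a,b\ll1$. It is also impossible along $\hat{\mathbf y}$, where $|\nu|$ varies at fixed $|\mathbf B|$.

Along $\hat{\mathbf x}$, the condition reads

$$
(a^2+b^2/\mu^2)^{1/2}-|q|\to0 .
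$$

Comparing two values of $|\mu|$ gives $b^2\ll a+b$. With $a+b\gtrsim1$, this implies $a\gtrsim1$, $b^2\ll a$ and $|q|-a\to0$. We are in case (H) with $\Delta\asymp1$, and Lemma 2 again identifies $\lambda$. This proves (N) and completes Theorem 1. ∎

**Proof of the Corollary.** Every sequence $(a,b)$ has a subsequence in one of four cases: (Z), (S), $a^2\asymp b\ll1$, or $a\asymp b\gtrsim1$. In each case, Theorem 1 and $1/X\asymp a^2/(1+a)$ give Eq. (9). Therefore no sequence can make a ratio in Eq. (9) tend to zero or infinity. ∎

### 5. Injection profiles

The following estimate uses the flux identities familiar from the Milne problem [14].

**Lemma 3.** Let $\mathbf D$ be a bounded solution of Eq. (2) on $\zeta>0$, with a bounded source $\mathbf G$ on the right-hand side. Then, for every $\zeta$,

$$
\langle\nu^2|\mathbf D(\zeta)|\rangle\le2\langle\nu\,\theta(\nu)|\mathbf D(0)|\rangle+\int_0^\infty(2+\zeta')\langle|\mathbf G(\zeta')|\rangle\,d\zeta' , \tag{A10}
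$$

where $\theta$ is the step function.

*Proof.* We may assume that the integral is finite. Precession preserves $u=|\mathbf D|$, and $w\ge0$. Hence $\nu\partial_\zeta u+\mathcal Lu\le|\mathbf G|$. If $\chi\ge0$ satisfies $\nu\partial_\zeta\chi=\mathcal L\chi$, it follows that

$$
\partial_\zeta\langle\nu\chi u\rangle\le\langle\chi|\mathbf G|\rangle .
$$

First take $\chi=Z+1-\zeta-\nu$, integrate up to $Z$, divide by $Z$, and let $Z\to\infty$. Since $u$ is bounded, we find

$$
\langle\nu u(\zeta)\rangle\ge-\int_\zeta^\infty\langle|\mathbf G|\rangle\,d\zeta' .
$$

Next take $\chi=1+\zeta+\nu$ and integrate from zero. Using $\nu(1+\nu)\le2\nu\theta(\nu)$,

$$
\langle\nu^2u\rangle+(1+\zeta)\langle\nu u\rangle\le2\langle\nu\,\theta(\nu)u(0)\rangle+\int_0^\zeta(2+\zeta')\langle|\mathbf G|\rangle\,d\zeta' .
$$

Combining the two inequalities gives (A10). ∎

If $\mathbf D$ is uniformly bounded and the right side of (A10) tends to zero, then $\langle|\mathbf D|\rangle\to0$ uniformly in $\zeta$. To see this, treat $|\nu|<\varepsilon$ and $|\nu|\ge\varepsilon$ separately.

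**Proof of Theorem 2.** Expansion in the number of collisions gives a solution with $|\mathbf S|\le1$, because free flights rotate the spin and collisions average it. Lemma 3 gives uniqueness.

*Profiles carried by long modes.* For a long mode with $|\mathbf p|=1$, (A2) gives $\|\psi-\mathbf p\|\to0$. The equation $(\Lambda+K-\kappa\nu)\psi=\langle w\psi\rangle_{\mathbf n'}$ gives $|\psi|\lesssim1$ pointwise.

In each of the following cases, $\mathbf e$ is, up to $o(1)$, a bounded combination of mode polarizations:

- In (Z) and (S), a single mode suffices.
- In (H), $\hat{\mathbf x}$ is a combination of the two helices.
- In Regime V, (A4) gives $\lambda\simeq\sqrt{3b/2}\,(1\pm i)$. The polarizations tend to the eigenvectors $(\hat{\mathbf y}\pm i\hat{\mathbf z})/\sqrt2$ of $J_x$, which combine to $\hat{\mathbf z}$.
- For $\hat{\mathbf y}$-L in Regime IV, the decoupled $xx$ entry of (A4) gives $\lambda\simeq a$, with $\mathbf p=\hat{\mathbf x}$.

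Apply Lemma 3 to the difference between $\mathbf S$ and this combination of modes. Its incoming data tend to zero in mean, so the two profiles agree uniformly. Changing $\lambda$ by $o(\mathrm{Re}\,\lambda)$ changes $e^{-\lambda\zeta}$ uniformly by $o(1)$. This gives all entries marked exp, helix and Hanle.

*Collisionless profiles.* The remaining entries are $P_\Omega$, $P_h$ and $\frac12e^{-y/l_\alpha}$. Put $\xi=1/b$, $a/b^2$ and $1/a$, respectively. In each case $\xi\to0$, and $\hat{\mathbf B}\cdot\mathbf e\to0$ almost everywhere. The part of $\mathbf S$ that has not collided is

$$
\mathbf S_0=\theta(\nu)\,e^{-\Lambda\zeta/\nu}\big[\mathbf e\cos\Phi+\hat{\mathbf B}\times\mathbf e\,\sin\Phi+o(1)\big],\qquad \Phi=|\mathbf B|\zeta/\nu .
$$

The derivative $\partial_\nu\Phi$, taken at fixed $\mu$ when $\zeta=y$, is monotone. Its modulus is at least $b^2\zeta/(a+b)$ along $\hat{\mathbf x}$, and at least $|\mathbf B|\zeta$ along $\hat{\mathbf y}$. Integration by parts therefore shows that $e^{i\Phi}\to0$ weakly on the hemisphere whenever $\zeta/\xi\to\infty$.

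The difference $\mathbf S-\mathbf S_0$ has zero incoming data and the source $\mathbf G=\langle w\mathbf S_0\rangle_{\mathbf n'}$. This source tends to zero at each fixed $\zeta>0$, and it obeys $|\mathbf G|\lesssim e^{-\Lambda\zeta}$. Dominated convergence and Lemma 3 give $P=\mathbf e\cdot\langle\mathbf S_0\rangle+o(1)$ uniformly.

When $\zeta/\xi\to\infty$, both this average and the stated profile tend to zero. When $\zeta/\xi$ is bounded, the damping factor tends to one. Up to $o(1)$, the phase is then

$$
\frac{b\zeta}{\nu},\qquad ax+\frac{b^2x}{2a\mu^2},\qquad\text{or}\qquad \frac{ay|n_x|}{n_y},
$$

respectively. The first two give $P_\Omega$ and $P_h$. For the third, $n_x/n_y$ has the standard Cauchy distribution on the hemisphere $n_y>0$, so

$$
\langle\theta(n_y)\cos(ay\,n_x/n_y)\rangle=\tfrac12e^{-ay}.\qquad∎
$$
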